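\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathcal M}
\newcommand{\scal}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Cram\'er--Wold theorem on algebraic hypersurfaces]{The Cram\'er--Wold Theorem on Algebraic Hypersurfaces and Abelian Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig and Jaming proved that a finite measure on a quadric is determined by its projections onto two generic hyperplanes. We treat hypersurfaces of arbitrary degree $n$. The direct generalization is false: already on a cubic curve, a non-zero finite measure can have vanishing projections for an open set of directions. We show that for coplanar directions the only obstruction comes from Abel's theorem on hyperbolic curves. On every plane curve, $n+1$ generic directions lying between two consecutive asymptotic directions determine a measure up to an explicit finite-dimensional space. As a consequence, every measure on a hypersurface of degree $n$ in $\R^d$ is determined by $3n$ fixed projections. On a compact hypersurface $n$ generic projections suffice. In general at least $n$ are needed.
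\end{abstract}

\maketitle

\section{Introduction}

A finite measure $\mu$ on $\R^d$, $d\ge2$, is determined by its Fourier transform
$$\widehat\mu(\xi)=\int_{\R^d}e^{i\scal{x,\xi}}\,d\mu(x).$$
When the support of $\mu$ is thin, a thin set of frequencies may carry the same information. Hedenmalm and Montes-Rodr\'iguez \cite{HMR} proposed to study this as a form of the uncertainty principle. Here the support is an algebraic hypersurface of any degree, and the frequencies fill finitely many hyperplanes.

\subsection{Heisenberg uniqueness pairs}

Let $\mm(S)$ be the space of finite complex Borel measures carried by $S\subseteq\R^d$.

\begin{definition}
$(S,\Lambda)$ is a \emph{Heisenberg uniqueness pair} if $\mu\in\mm(S)$ and $\widehat\mu|_\Lambda=0$ imply $\mu=0$.
\end{definition}

A \emph{direction} is a non-zero vector $u$ up to scaling. We write $H_u=u^\perp$, and $\pi_u$ for the orthogonal projection onto $H_u$. Thus $\widehat\mu$ vanishes on $H_u$ exactly when $\pi_{u*}\mu=0$.

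The circle was treated by Lev \cite{Le} and Sj\"olin \cite{Sj}. Jaming and Kellay \cite{JK} related the problem for a curve and two lines to a dynamical system, and this led to the following result.

\begin{theorem}[Gr\"ochenig and Jaming \cite{GJ}]\label{th:GJ}
If $S\subset\R^d$ is a quadric, then $(S,H_{u_1}\cup H_{u_2})$ is a Heisenberg uniqueness pair for almost every pair of directions.
\end{theorem}

Huang and Yu \cite{HY} determined the exceptional pairs for the light cone. In higher degree we know only of results for special sets, such as unions of parallel lines \cite{Ba,GS}. The proof of Theorem~\ref{th:GJ} uses the involution that exchanges the two points of $S$ on a line, and in higher degree there is no such map.

One might expect that $n$ generic hyperplanes suffice in degree $n$. In fact no finite number does.

\begin{theorem}\label{th:counter}
For $n\ge d+1$ there are a smooth algebraic hypersurface $S\subset\R^d$ of degree $n$ and a non-zero $\mu\in\mm(S)$, absolutely continuous with respect to surface measure, such that $\widehat\mu=0$ on $H_u$ for all $u$ in a non-empty open set.
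\end{theorem}

\begin{example}
Let $\xi$ be a standard Cauchy variable and $\varepsilon$ an independent random sign. The vectors $(\xi,0)$ and $(\xi,\varepsilon\sqrt{1+\xi^2})$ both lie on the cubic $y(y^2-x^2-1)=0$. For every $|c|<1$ their images under $x+cy$ have the same law. This is the case $d=2$, $n=3$ of the construction in Section~\ref{sec:hyp}.
\end{example}

Our main result identifies all such examples when the directions are coplanar, as two directions always are. Let $S=\{P=0\}$, where $P$ is a real polynomial of degree $n\ge1$ with top-degree part $P_n$. Fix a two-dimensional subspace $V$ on which $P_n\not\equiv0$. The directions in $V$ where $P_n$ vanishes are called \emph{asymptotic}. Let $r$ be their number, and $m$ their number counted with multiplicity, so that $r\le m\le n$. The remaining directions in $V$ form $\max(r,1)$ connected components, which we call \emph{arcs}. Fix an arc $\Gamma$.

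\begin{definition}\label{def:ab}
Let $d=2$, and choose coordinates $(x,y)$ with the $y$-axis in $\Gamma$. A polynomial that is monic in $y$ is \emph{hyperbolic} if all its roots in $y$ are real for every real $x$. Let $P^\Gamma$ be the product of the distinct hyperbolic irreducible factors of $P$ over $\C$. Let $n_\Gamma$ be its degree and $y_1(x)\le\dots\le y_{n_\Gamma}(x)$ its roots. For a polynomial $Q$ put
$$\int\varphi\,d\mu_Q=\sum_a\int_\R\Big(\varphi\,\frac{Q}{\partial_yP^\Gamma}\Big)\big(x,y_a(x)\big)\,dx .$$
A measure is \emph{$\Gamma$-abelian} if it is finite and equals $\mu_Q$ for some $Q$ with $\deg Q\le n_\Gamma-3$. (The zero measure is always included.)

For $d\ge3$, disintegrate $\mu=\int\mu_b\,d\varrho(b)$, where $\varrho$ is the projection of $|\mu|$ to $V^\perp$ and $\mu_b$ is carried by the \emph{slice} $S\cap(b+V)$. We call $\mu$ $\Gamma$-abelian if $\varrho$-almost every $\mu_b$ is.
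\end{definition}

In the plane these measures form a space of dimension at most $\frac12(n_\Gamma-1)(n_\Gamma-2)$ when $n_\Gamma\ge3$. Equality holds if the projective curve $P^\Gamma=0$ has no real singular point, since $Q\,dx/\partial_yP^\Gamma$ is holomorphic at its smooth points. The space is trivial if $n_\Gamma\le2$, and in particular if $m\le2$. Put
$$k_*=\max(n,m+1)\quad(d=2),\qquad k_*=\max(n,m+1,2m-r)\quad(d\ge3).$$
For curves, $k_*=n$ unless all points at infinity are real, in which case $k_*=n+1$. The same is true in every dimension if the asymptotic directions are simple. In all cases $k_*\le2n$.

\begin{theorem}\label{th:main}
Let $k\ge k_*$. For almost every $(u_1,\dots,u_k)\in\Gamma^k$, the following are equivalent for all $\mu\in\mm(S)$:
\begin{enumerate}
\item[(i)] $\widehat\mu=0$ on $H_{u_1}\cup\dots\cup H_{u_k}$;
\item[(ii)] $\widehat\mu=0$ on $H_u$ for every $u\in\Gamma$;
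\item[(iii)] $\mu$ is $\Gamma$-abelian.
\end{enumerate}
In particular, $(S,H_{u_1}\cup\dots\cup H_{u_k})$ is then a Heisenberg uniqueness pair if and only if no slice of $S$ carries a non-zero $\Gamma$-abelian measure.
\end{theorem}

No assumption is made on the singularities of $S$, on its irreducibility, or on the regularity or decay of $\mu$. Since $\max(r,1)(k_*-1)\le n^2$, among any $n^2+1$ non-asymptotic directions in $V$ there are $k_*$ in one arc. This gives a dichotomy.

\begin{corollary}\label{cor:dich}
If no slice of $S$ carries a non-zero abelian measure for any arc, then almost every choice of $n^2+1$ directions in $V$ gives a Heisenberg uniqueness pair. Otherwise, for every $k$, uniqueness fails for a non-empty open set of $k$-tuples of directions in $V$.
\end{corollary}

Theorem~\ref{th:main} is proved in Section~\ref{sec:curves}. The implication (iii)$\Rightarrow$(ii) is a real form of Abel's theorem. It corresponds to the finite speed of propagation for hyperbolic operators \cite{Ga}. The implication (ii)$\Rightarrow$(iii) is related to the classical converse of Abel's theorem \cite{Gr}, which concerns an open set of lines. The main work is to pass from finitely many directions to all of $\Gamma$. We use a Mellin transform as in Kondrat'ev's theory of corner problems \cite{Ko}, followed by a rescaling argument at P\'olya peaks. The reduction to slices is taken from \cite{GJ}.

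\subsection{A Cram\'er--Wold type theorem}

By the theorem of Cram\'er and Wold \cite{CW}, a measure is determined by the family of all its projections. Finitely many projections suffice only in restricted classes, such as measures with few atoms \cite{He} or compactly supported measures of low rank \cite{Va}. Despite Theorem~\ref{th:counter}, the measures on any algebraic hypersurface form such a class.

\begin{theorem}\label{th:CW}
For every hypersurface $S\subset\R^d$ of degree $n$ there are $k_*+m\le3n$ directions $u_j$ such that every $\mu\in\mm(S)$ is determined by the projections $\pi_{u_j*}\mu$. For some $S$ of degree $n$, no $n-1$ directions determine even the finitely supported measures.
\end{theorem}

\subsection{Applications to linear PDEs}

Let $D=-i\nabla$. If $\mu\in\mm(S)$, then $P(D)\widehat\mu=0$. Theorem~\ref{th:main} is therefore a unique continuation statement: such a solution that vanishes on $k_*$ generic hyperplanes of a wedge vanishes on the whole wedge. For analytic solutions there is a much simpler argument, which allows hyperplanes in general position.

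\begin{theorem}\label{th:pde}
For almost every $n$-tuple of directions in $\R^d$, every real analytic solution of $P(D)f=0$ on $\R^d$ that vanishes on $H_{u_1}\cup\dots\cup H_{u_n}$ is zero. In particular, these $n$ projections determine all $\mu\in\mm(S)$ such that $\int e^{\epsilon|x|}d|\mu|<\infty$ for some $\epsilon>0$. If $S$ is compact, they determine all of $\mm(S)$.
\end{theorem}

The number $n$ is optimal here, by the second part of Theorem~\ref{th:CW}.

\begin{remark}
Three questions are left open.
\begin{enumerate}
\item[(a)] We do not know whether $n$ directions suffice in Theorem~\ref{th:main} in the cases where $k_*>n$. For quadrics they do, by Theorem~\ref{th:GJ}.
\item[(b)] The number $n^2+1$ in Corollary~\ref{cor:dich} is probably not optimal.
\item[(c)] For unbounded $S$ and generic non-coplanar directions, our only results are Theorems~\ref{th:counter} and~\ref{th:pde}.
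\end{enumerate}
\end{remark}

\section{Algebraic Curves and Lines}\label{sec:curves}

Until the last step of this section, $d=2$. Passing to the square-free part of $P$ changes neither $S$ nor the arcs, and does not increase $n$ or $m$. So we assume that $P$ is square-free and monic in $y$, with the $y$-axis in $\Gamma$. If $r\ge1$, a shear makes the $x$-axis asymptotic without affecting Definition~\ref{def:ab}. Write
$$P_n=\prod_z(y-zx)^{m_z},$$
and call the distinct numbers $z\in\C$ the \emph{slopes}. Put
$$\ell_c=x+cy,\qquad\lambda_z(c)=1+cz,\qquad\kappa_z(c)=c/\lambda_z(c).$$
Projecting in the direction $(-c,1)$ amounts to pushing forward by $\ell_c$. These directions fill $\Gamma$ (up to one point if $r=0$) as $c$ runs through the interval
$$I=\{c\in\R:\ \lambda_z(c)>0\text{ for all real slopes }z\}.$$

\subsection{Measures with a vanishing projection}

Let $X$ be the normalization of the projective closure of the complex curve $P=0$. It is a compact Riemann surface, possibly disconnected, with real locus $X(\R)$. The \emph{trace} of a $(1,0)$-form $F$ under $\ell_c$ is the function $w\mapsto\sum_{\ell_c=w}F/d\ell_c$. For $\deg Q\le n-2$ put $\omega_Q=Q\,dx/P_y$. For every non-asymptotic $c$ and generic $w$,
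\begin{equation}\label{eq:abel}
\sum_{\ell_c=w}\frac{\omega_Q}{d\ell_c}=\sum_{\ell_c=w}\frac{Q}{P_y-cP_x}=0,
\end{equation}
because this is the sum of all residues of $(Q/P)(w-ct,t)\,dt$.

\begin{lemma}\label{lem:abel}
Let $P$ be hyperbolic and $\deg Q\le n-2$. If $\mu_Q$ is finite, then $\deg Q\le n-3$ and $\ell_{c*}\mu_Q=0$ for all $c\in I$.
\end{lemma}

\begin{proof}
Each of the $n$ continuous functions $x+cy_a(x)$ tends to $\pm\infty$ as $x\to\pm\infty$. A line $\ell_c=w$ meets the curve in at most $n$ points, and the graphs of the $y_a$ have only finitely many intersections. So each of these functions takes all but finitely many values exactly once, and is therefore increasing. Hence the density of $\ell_{c*}\mu_Q$ is the sum \eqref{eq:abel}.

Suppose $\deg Q=n-2$, and let $n-1-l$ be the degree in $y$ of its top-degree part. Then
$$\sum_ay_a^l\,\frac Q{P_y}=\frac1{2\pi i}\oint y^l\,\frac QP\,dy$$
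is asymptotic to a non-zero multiple of $x^{l-1}$. As $y_a=O(|x|)$, the sum $\sum_a|Q/P_y|$ is bounded below by a positive multiple of $1/|x|$ for large $|x|$. So $\mu_Q$ is not finite.
\end{proof}

Given $\mu\in\mm(S)$, lift it to a measure $\tilde\mu$ on $X$, choosing any preimage for an atom at a singular point. Apart from finitely many atoms, $\tilde\mu$ is carried by $X(\R)$. Let $\delta$ be a combination of point masses at infinity that has the same mass as $\tilde\mu$ on each component of $X$. By Dolbeault's theorem and Serre duality there is a $(1,0)$-current $F$ with $\bar\partial F=2\pi i(\tilde\mu-\delta)$. In a local coordinate $t$,
\begin{equation}\label{eq:cauchy}
F=\Big(\int\frac{d(\tilde\mu-\delta)(t')}{t-t'}+\text{a holomorphic function}\Big)dt .
\end{equation}

\begin{lemma}\label{lem:trace}
For $c\in I$, we have $\ell_{c*}\mu=0$ if and only if the trace of $F$ under $\ell_c$ vanishes on $\C\setminus\R$.
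\end{lemma}

\begin{proof}
The trace is holomorphic off $\R$. It is the coefficient of the integrable form $\ell_{c*}F$ on the Riemann sphere, and
$$\bar\partial\,\ell_{c*}F=2\pi i\big(\ell_{c*}\mu-\mu(S)\delta_\infty\big).$$
The sphere has no non-zero holomorphic $1$-form, so the lemma follows.
\end{proof}

We now expand the trace at infinity. For $\Im x>0$ and $|x|$ large, the roots $y_1,\dots,y_n$ of $P(x,\cdot)$ are holomorphic and given by Puiseux series. We call them the \emph{sheets}. Let $A_z$ be the set of the $m_z$ sheets with $y_a/x\to z$. If $q_a\le n$ is the ramification index of the sheet $a\in A_z$, then
$$\eta_a:=y_a-zx=O(|x|^{1-1/q_a}).$$
Unless stated otherwise, estimates at infinity are uniform in every sector $\epsilon\le\arg x\le\pi-\epsilon$.

A \emph{germ} is a tuple $f=(f_a)$ of holomorphic functions on the sheets such that, for non-real $z$, the moments
$$M_{z,h}=\sum_{a\in A_z}\eta_a^hf_a\qquad(h\ge0)$$
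extend meromorphically to a neighbourhood of $\infty$. The germ has \emph{order at least $\sigma$} if $M_{z,l}=O(|x|^{l-1-\sigma})$ for all slopes $z$ and all $l<m_z$. It has \emph{infinite order} if this holds for every $\sigma$.

There are two basic examples. At each point of $X$ at infinity, choose a coordinate $t$ with $x=\pm t^{-q}$ that is real on $X(\R)$. Then \eqref{eq:cauchy} gives
\begin{equation}\label{eq:growth}
|F/dt|\le C/|\Im t| .
\end{equation}
At non-real points at infinity, $F$ has at most a simple pole. Hence $F/dx$ is $O(1/|x|)$ on each sheet and is a germ of order at least $0$. For the second example, $f=Q/P_y$, the moments are
\begin{equation}\label{eq:momQ}
M_{z,l}=\frac1{2\pi i}\oint_{|y/x-z|=\epsilon}(y-zx)^l\,\frac QP\,dy .
\end{equation}
So this germ has order at least $n-2-\deg Q$.

Reducing $\eta^h$ modulo $\prod_{a\in A_z}(\eta-\eta_a)$ gives
\begin{equation}\label{eq:b}
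M_{z,h}=\sum_{l<m_z}b_{hl}M_{z,l},\qquad|b_{hl}|\le C^h|x|^{(h-l)(1-1/q)},
\end{equation}
for any $q\ge\max q_a$. Here $b_{hl}=\delta_{hl}$ for $h<m_z$. For a germ of order at least $\sigma$ and large $w$, define
\begin{equation}\label{eq:T}
T_z(w,c)=\frac1{\lambda}\sum_{h\ge0}\frac{(-\kappa)^h}{h!}M_{z,h}^{(h)}(w/\lambda),\qquad\lambda=\lambda_z(c),\ \kappa=\kappa_z(c).
\end{equation}
By \eqref{eq:b} and Cauchy's estimates the series converges, and
\begin{equation}\label{eq:tail}
\text{the terms with $h\ge m_z$ add up to }O(|w|^{-1-\sigma-1/n}).
\end{equation}

On $A_z$ we have $\ell_c=\lambda(x+\kappa\eta_a)$. By Rouch\'e's theorem, each sheet in $A_z$ contains exactly one point of $\ell_c^{-1}(w)$ with $|x-w/\lambda|<\epsilon|w|$. (For non-real $z$, continue the sheets to this disc.) These points contribute
$$\frac1{2\pi i\lambda}\oint\sum_{a\in A_z}\frac{f_a(x)\,dx}{x-w/\lambda+\kappa\eta_a(x)}$$
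to the trace of $f\,dx$. Expanding in powers of $\kappa$ gives \eqref{eq:T}. Thus in both examples the trace equals $\sum_zT_z$.

Given $c_1<\dots<c_k$ in $I$, we call a germ a \emph{solution} if
\begin{equation}\label{eq:sys}
\sum_zT_z(w,c_j)=0,\qquad j=1,\dots,k .
\end{equation}

\subsection{Generic directions}

\begin{lemma}\label{lem:gen}
Let $U$ be an open subset of $\C^e$, $e\ge0$. Let $\phi_1,\dots,\phi_N$ be continuous on $U\times I$, holomorphic in the first variable and real analytic in the second. Assume that the functions $\phi_l(s,\cdot)$ are linearly independent for each $s\in U$. If $k\ge N+e$, then for almost every $(c_j)\in I^k$ the matrix $(\phi_l(s,c_j))$ has rank $N$ for all $s\in U$.
\end{lemma}

\begin{proof}
Let $Z_c$ be the set of $(s,[v])\in U\times\C\mathbb P^{N-1}$ with $\sum_l v_l\phi_l(s,c)=0$. A given point lies in $Z_c$ for only countably many $c$, and an analytic set has countably many irreducible components. So, for all but countably many $c$, intersecting a given non-empty analytic set with $Z_c$ lowers its dimension. After $N+e$ steps nothing is left. The set of tuples with $\bigcap_jZ_{c_j}\ne\emptyset$ is $\sigma$-compact, so it is null by Fubini's theorem.
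\end{proof}

\subsection{The asymptotic expansion of a solution}

\begin{proposition}\label{prop:mellin}
Let $k\ge\max(n,m+1)$. Outside a null set of tuples $(c_j)$ that depends only on $P_n$, the following holds. For every solution $f$ of order at least $0$ there is $Q$ with $\deg Q\le n-2$ such that $f-Q/P_y$ has infinite order.
\end{proposition}

\begin{proof}
\textbf{Step 1. The exceptional set.} For $v=(v_{z,l})_{l<m_z}\in\C^n$ put
$$\scal{v,\phi}=\sum_{z,l}v_{z,l}\,\phi^{(l)}(z)/l!.$$
By Hermite interpolation, the numbers $v^{[h]}=\scal{v,t^h}$ with $h<n$ are coordinates on $\C^n$. Define
$$E(s,c)v=\scal{v,(1+ct)^s}=\sum_{z,l}\binom sl\kappa_z(c)^l\lambda_z(c)^s\,v_{z,l}.$$
For small $c$ this equals $\sum_{h\ge0}\binom shv^{[h]}c^h$. In the coordinates $v^{[0]},\dots,v^{[n-1]}$, the coefficient of $v^{[h]}$ vanishes at $s=0,\dots,h-1$, because $(1+ct)^s$ is then a polynomial of degree less than $h$. Therefore
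\begin{equation}\label{eq:E}
E(s,c)v=\sum_{h<n}\binom shv^{[h]}e_h(s,c),\qquad e_h(s,c)=c^h+O(c^n),
\end{equation}
where $e_h$ is entire in $s$ and real analytic in $c\in I$. In particular, $E(s,\cdot)v\not\equiv0$ if $v\ne0$ and $s\notin\Z$. Lemma~\ref{lem:gen}, with $(N,e)=(n,0)$ and with $(N,e)=(m,1)$, shows that almost every tuple has two properties:
\begin{enumerate}
\item[(a)] the matrix $(e_h(s,c_j))$ has rank $n$ for every $s\in\Z$;
\item[(b)] if $s\notin\Z$, no non-zero $v$ supported on the real slopes satisfies $E(s,c_j)v=0$ for all $j$.
\end{enumerate}

Let $f$ be a solution of order at least $\sigma\ge0$, and put $s_0=\lceil\sigma\rceil$. We show that $f-Q/P_y$ has order at least $\sigma+1/(2n)$ for some homogeneous $Q$ of degree $n-2-s_0$, where $Q=0$ if $s_0>n-2$. By \eqref{eq:abel} this difference is again a solution, so the proposition follows by iteration.

\textbf{Step 2. The Mellin transform.} Let $\chi$ be a smooth cutoff that vanishes on a large interval $[0,R]$ and equals $1$ near $\infty$. For $0<\theta<\pi$ put
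$$v_{z,l}(s)=\int_{\arg x=\theta}\chi(|x|)M_{z,l}(x)\,x^{s-l}\,dx,\qquad\Re s<\sigma .$$
By Cauchy's theorem, changing $\theta$ adds an entire function. Let $\Omega=\{\Re s<\sigma+1/n\}$. Call a meromorphic function on $\Omega$ \emph{tame} if its product with $e^{-i\theta s}$ decays faster than any power of $|\Im s|$, uniformly in closed vertical strips in $\Omega$.

Integrate \eqref{eq:sys} against $\chi(|w|)w^s\,dw$ along the ray. First let $z$ be real. The error \eqref{eq:tail} has a tame holomorphic transform, since Cauchy's estimates control all its derivatives. In the terms with $h<m_z$, substitute $w=\lambda x$ and integrate by parts. This shows that the transform of $T_z$ is $\sum_l\binom sl\kappa^l\lambda^sv_{z,l}(s)$ plus a tame holomorphic function.

Now let $z$ be non-real. Then $M_{z,l}=v^0_{z,l}\,x^{l-1-s_0}+O(|x|^{l-2-s_0})$ for some constants $v^0_{z,l}$. Since $T_z$ is meromorphic at $\infty$,
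$$T_z=w^{-1-s_0}\sum_l\binom{s_0}l\kappa^l\lambda^{s_0}v^0_{z,l}+O(|w|^{-2-s_0}).$$
So the $v_{z,l}$ and the transform of $T_z$ are tame, with at most a simple pole at $s_0$. The transform of $T_z$ has the same polar part as $\sum_l\binom sl\kappa^l\lambda^sv_{z,l}(s)$.

Let $v^{\R}$ be the part of $v$ on the real slopes. We have shown that, for every $j$,
\begin{equation}\label{eq:mel}
E(s,c_j)v(s)\text{ extends holomorphically to }\Omega,\qquad E(s,c_j)v^{\R}(s)\text{ is tame}.
\end{equation}

\textbf{Step 3. The poles.} Consider the matrix $(\kappa_z(c_j)^l\lambda_z(c_j)^s)$, with $z$ real. By (b), one of its $m\times m$ minors, $W(s)$, is not identically zero. It is an exponential sum with real frequencies. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\binom slW(s)\,v_{z,l}(s)\text{ is tame for real }z .
\end{equation}
Hence $v$ is meromorphic on $\Omega$.

At a non-integer pole of $v$, the leading Laurent coefficient would be supported on the real slopes, and \eqref{eq:mel} would contradict (b). So the only possible pole is $s_0$. If $s_0\in\Omega$, then \eqref{eq:E}, \eqref{eq:mel} and (a) show that $\binom shv^{[h]}(s)$ is holomorphic at $s_0$ for $h<n$. The pole is therefore at most simple, and its residue lies in
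$$\{v\in\C^n:\ v^{[h]}=0\text{ for }h\le\min(s_0,n-1)\}.$$
This space has dimension $\max(n-1-s_0,0)$.

Let $Q$ be homogeneous of degree $n-2-s_0$. By \eqref{eq:momQ}, the transform of $Q/P_y$ has residue $-v_Q$ at $s_0$, where
$$\scal{v_Q,\phi}=\sum_z\operatorname{Res}_{t=z}\ \phi(t)\,\frac{Q(1,t)}{P_n(1,t)}.$$
The map $Q\mapsto v_Q$ is injective and takes its values in the space above. By counting dimensions, it is onto. After subtracting a suitable $Q/P_y$ from $f$, we may thus assume that $v$ is holomorphic on $\Omega$, for every $\theta$.

\textbf{Step 4. Inversion.} For non-real $z$, the absence of a pole already gives the required decay. For real $z$, note that the vertical translates of $W$ form a normal family, and that zero is not among their limits. Fix a closed vertical strip and $\epsilon>0$. By compactness there is $\epsilon'>0$ such that every point of the strip is the centre of a circle of radius at most $\epsilon$ on which $|W|\ge\epsilon'$. By \eqref{eq:cramer} and the maximum principle, $v_{z,l}$ is tame.

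Mellin inversion on the line $\Re s=\sigma+1/(2n)$ now gives
$$M_{z,l}=O\big(|x|^{l-1-\sigma-1/(2n)}\big)$$
on each ray. The Phragm\'en--Lindel\"of principle makes this uniform in sectors.
\end{proof}

\subsection{Solutions of infinite order}

Let $f\ne0$ be a solution of infinite order. For non-real $z$, the $M_{z,l}$ are meromorphic at $\infty$, so they vanish. By Vandermonde's determinant, so do the $f_a$ with $a\in A_z$.

In this subsection we discard the sheets with $f_a\equiv0$ and the slopes left without sheets. We redefine $A_z$, $m_z$ and $b_{hl}$ accordingly. This does not change $M_{z,h}$ or $T_z$, and there are only finitely many possible outcomes. All remaining slopes are real. Let $q$ be the largest remaining ramification index. Put
$$x=ip^q,\qquad g(p)=\Re p-K|\Im p|,\qquad K=\cot\frac\pi{4q},\qquad\gamma_a=\lim_{x\to\infty}\frac{\eta_a}{iqp^{q-1}} .$$
The function $g$ is positively homogeneous, superadditive and Lipschitz. The set $g\ge0$ corresponds to $|\arg x-\pi/2|\le\pi/4$. For large $R$ define
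$$N_z(R)=\sup\big\{|x|^n|M_{z,l}^{(l)}(x)|:\ g(p)\ge R,\ l<m_z\big\}.$$
This function is positive and non-increasing, and it decays faster than any power of $R$.

The next lemma extracts a constant-coefficient problem wherever one slope dominates the others.

\begin{lemma}\label{lem:blow}
Fix a slope $z$, a set $J$ of indices, $\zeta\ge0$, and a sequence $R_\nu\to\infty$. Assume:
\begin{enumerate}
\item[(i)] $\limsup_\nu N_z(R_\nu+t)/N_z(R_\nu)\le2e^{-\zeta t}$ for every $t\in\R$;
\item[(ii)] there is $\epsilon>0$ such that, for all $j\in J$ and $z'\ne z$,
$$N_{z'}\Big((1-\epsilon)\big(\lambda_z(c_j)/\lambda_{z'}(c_j)\big)^{1/q}R_\nu\Big)=o\big(N_z(R_\nu)\big).$$
\end{enumerate}
Then there is $s$ with $\Re s=-\zeta$ and $|\Im s|\le K\zeta$ such that the equation
\begin{equation}\label{eq:ode}
\prod_{a\in A_z}\Big(\frac d{d\kappa}+s\gamma_a\Big)\phi=0
\end{equation}
has a non-zero solution vanishing at $\kappa_z(c_j)$ for all $j\in J$.
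\end{lemma}

\begin{proof}
We first estimate $T_z$ for an arbitrary slope, and drop the index $z$. Let $g(p_0)$ be large. Put $x_0=ip_0^q$, $\Delta=iqp_0^{q-1}$ and $x=x_0+\Delta\tau$. For bounded $\tau$ we have $p=p_0+\tau+o(1)$. Write $M_l=\Pi_l+Y_l$, where $\Pi_l$ is the Taylor polynomial of $M_l$ at $x_0$ of degree less than $l$. Insert this into \eqref{eq:b} and \eqref{eq:T}, with $w=\lambda x$.

Integrating $M_l^{(l)}$ along the ray from $x_0$ to $\infty$ gives
\begin{equation}\label{eq:int}
|M_l^{(h)}(x_0)|\le C|x_0|^{l-h-n}N(g(p_0)),\qquad0\le h\le l .
\end{equation}
Hence $|\Pi_l|\le C|x_0|^{l-n}N(g(p_0))$ on the disc $|x-x_0|\le|x_0|/2$. The polynomials $\Pi_l$ contribute only to the terms of \eqref{eq:T} with $h\ge m_z$. By Cauchy's estimates on this disc, their total contribution for bounded $\tau$ is $O(|x_0|^{-n-1/q}N(g(p_0)))$.

On the disc $|\tau|\le B$, where $B\ge1$ is fixed and $x_0$ is large, we have
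$$|Y_l|\le C|B\Delta|^l|x_0|^{-n}N(g(p_0)-CB),\qquad|b_{hl}|\le C^h|\Delta|^{h-l}.$$
So for $|\tau|\le B/2$, the $Y_l$ contribute to the $h$-th term at most
\begin{equation}\label{eq:dom}
C(C/B)^hB^n|x_0|^{-n}N(g(p_0)-CB),
\end{equation}
with $C$ independent of $B$. This is summable if $B$ is large. Taking $\tau=0$, we obtain for every slope
\begin{equation}\label{eq:Tbound}
|x_0|^n\,|T_z(\lambda_z(c_j)x_0,c_j)|\le CN_z(g(p_0)-C).
\end{equation}

Now let $z$ be the slope in the lemma. Choose $p_0=p_\nu$ with $g(p_\nu)\ge R_\nu$ and $\max_l|x_\nu^nM_l^{(l)}(x_\nu)|\ge N(R_\nu)/2$. We have $g(p_\nu+\tau)\ge R_\nu+g(\tau)$. By (i) and Montel's theorem, along a subsequence,
$$\frac{x_\nu^nM_l^{(l)}(x_\nu+\Delta_\nu\tau)}{N(R_\nu)}\longrightarrow G_l(\tau)$$
locally uniformly. The $G_l$ are entire and not all zero, and $|G_l(\tau)|\le2e^{-\zeta g(\tau)}$. Moreover, $x_\nu^nY_l/(\Delta_\nu^lN(R_\nu))$ tends to an $l$-fold primitive of $G_l$. Also $b_{hl}/\Delta_\nu^{h-l}$ tends to $\beta_{hl}$, the coefficient of $\eta^l$ in the remainder of $\eta^h$ modulo $\prod_{a\in A_z}(\eta-\gamma_a)$.

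For $j\in J$, evaluate \eqref{eq:sys} at $w=\lambda_z(c_j)(x_\nu+\Delta_\nu\tau)$ and multiply by $x_\nu^n/N(R_\nu)$. By \eqref{eq:Tbound} and (ii), the terms from the other slopes tend to zero. By \eqref{eq:dom} we may pass to the limit term by term. With $\kappa_j=\kappa_z(c_j)$, the result is
$$\sum_{l<m_z}\phi_l\Big(\kappa_j,\frac d{d\tau}\Big)G_l=0,\qquad\text{where}\quad\phi_l(\kappa,s)=\sum_{h\ge l}\frac{(-\kappa)^h}{h!}\beta_{hl}\,s^{h-l}.$$
The $\phi_l$ are entire. For each $s$, the functions $\phi_l(\cdot,s)$ form a basis of the solutions of \eqref{eq:ode}, as one sees from their Taylor coefficients.

Finally, $|e^{\zeta\tau}G_l(\tau)|\le2e^{K\zeta|\Im\tau|}$. By the Paley--Wiener--Schwartz theorem,
$$G_l(\tau)=\scal{\psi_l(t),e^{(-\zeta+it)\tau}}$$
for distributions $\psi_l$ supported in $[-K\zeta,K\zeta]$. They satisfy $\sum_l\phi_l(\kappa_j,-\zeta+it)\psi_l=0$ for $j\in J$. At a point $t$ in the support of some $\psi_l$, the matrix $(\phi_l(\kappa_j,-\zeta+it))$ cannot be injective, for otherwise it would have a smooth left inverse near $t$. Take $s=-\zeta+it$.
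\end{proof}

\begin{proposition}\label{prop:fast}
Let $k\ge m+1$. Outside a null set of tuples $(c_j)$, every non-zero solution of infinite order satisfies
$$f_a(it)=O\big(e^{-Bt^{1/q}}\big)\qquad(t\to+\infty)$$
for all $a$ and all $B>0$. If in addition $k\ge2m-r$, the null set can be chosen to depend only on $P_n$.
\end{proposition}

\begin{proof}
It suffices to show that every $N_z$ decays faster than any exponential. Indeed, \eqref{eq:int} then bounds the $M_{z,l}$, and the inverse of the Vandermonde matrix $(\eta_a^l)$ grows at most polynomially.

\textbf{Step 1. Exponential decay.} Split the indices into consecutive groups $J_z$, ordered like the slopes, with $|J_z|\ge m_z$. For $z<z'$ the ratio $\lambda_{z'}/\lambda_z$ is strictly increasing on $I$. Choose $\rho_z>0$ so that the functions $\rho_z^q\lambda_z$ of consecutive slopes cross between the corresponding groups. Then
\begin{equation}\label{eq:weights}
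\rho_z^q\lambda_z(c_j)>\rho_{z'}^q\lambda_{z'}(c_j)\qquad(j\in J_z,\ z'\ne z).
\end{equation}
Put $N(R)=\max_zN_z(\rho_zR)$ for $R\ge R_0$, with $R_0$ large. For each integer $\nu\ge1$ choose $L_\nu\ge R_0$ at which $R^\nu N(R)$ is at least half of its supremum. Since $N>0$, we have $L_\nu\to\infty$. Moreover,
\begin{equation}\label{eq:peak}
N(R)\le2(L_\nu/R)^\nu N(L_\nu)\qquad(R\ge R_0).
\end{equation}

Suppose that $\nu/L_\nu\to\zeta'<\infty$ along a subsequence. We may assume that $N(L_\nu)=N_z(\rho_zL_\nu)$ for a fixed $z$. By \eqref{eq:peak} and \eqref{eq:weights}, Lemma~\ref{lem:blow} applies with $R_\nu=\rho_zL_\nu$, $\zeta=\zeta'/\rho_z$ and $J=J_z$. If $\zeta'=0$, then $s=0$, and $\phi$ is a non-zero polynomial of degree less than $m_z$ with $m_z$ zeros. This is impossible.

Hence $L_\nu\le C\nu$ for all large $\nu$. Taking $\nu=\lfloor R/(eC)\rfloor$ in \eqref{eq:peak} gives
\begin{equation}\label{eq:exp}
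N(R)=O\big(e^{-R/(eC)}\big).
\end{equation}

\textbf{Step 2. The case $k\ge2m-r$.} Here we can arrange that $|J_z|\ge2m_z-1$. After multiplication by an exponential, a solution of \eqref{eq:ode} solves a constant-coefficient equation of order $m_z$ with no term of order zero. Such equations are parametrized by $\C^{m_z-1}$. By Lemma~\ref{lem:gen}, for almost every tuple, none of their non-zero solutions vanishes at $2m_z-1$ of the points $\kappa_z(c_j)$. This condition involves only $z$ and $m_z$.

So no finite $\zeta'$ can occur in Step 1. Thus $L_\nu=o(\nu)$, and \eqref{eq:exp} holds for every $C>0$.

\textbf{Step 3. The general case: peaks.} Put
$$\zeta_z=\liminf_{R\to\infty}\frac{-\log N_z(R)}R .$$
By Step 1, $\zeta_z>0$. Suppose that some $\zeta_z$ is finite. For such a slope, $\psi(R)=\log N_z(R)+\zeta_zR$ satisfies $\limsup\psi(R)/R=0$. Let $\epsilon_\nu=1/\nu$, and choose $R'_\nu\ge\nu^2$ so that
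$$\psi(R'_\nu)\ge-\epsilon_\nu^2R'_\nu,\qquad\psi(R)\le\epsilon_\nu^2(R+R'_\nu)\ \text{ for all }R.$$
Let $R_\nu$ maximize $\psi(R)-\epsilon_\nu|R-R'_\nu|$ to within $\log2$. Then $R_\nu\sim R'_\nu$, condition (i) of Lemma~\ref{lem:blow} holds with $\zeta=\zeta_z$, and $\log N_z(R_\nu)\sim-\zeta_zR_\nu$. Consequently (ii) holds for every index $j$ such that
\begin{equation}\label{eq:domin}
\lambda_z(c_j)/\zeta_z^q>\lambda_{z'}(c_j)/\zeta_{z'}^q\quad\text{for all }z'\ne z .
\end{equation}

Let $J_z$ now denote the set of these indices. Apply Lemma~\ref{lem:gen} to the functions $\phi_l(\kappa_z(c),s)$, with $e=1$. Together with Lemma~\ref{lem:blow}, it shows that $|J_z|\le m_z$ for almost every tuple. Call $z$ \emph{full} if $|J_z|=m_z$. In that case $-\zeta_z$ is the real part of a zero of
$$\det\big(\phi_l(\kappa_z(c_j),s)\big)_{l<m_z,\ j\in J_z}.$$
This entire function of $s$ is non-zero at $s=0$. So $\zeta_z$ lies in a countable set determined by $(c_j)_{j\in J_z}$.

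\textbf{Step 4. The general case: counting.} The upper envelope of the affine functions $\lambda_z/\zeta_z^q$ divides $I$ into open intervals separated by breakpoints. Each interval belongs to a different slope $z$, and the $c_j$ in it are those with $j\in J_z$. Group the intervals into maximal chains of consecutive intervals whose separating breakpoints are all among the $c_j$.

A chain with $u$ intervals, $u'$ of which have full slopes, contains at most
$$(u-1)+\sum(m_z-1)+u'=\sum m_z+u'-1$$
of the $c_j$, where the sums run over the slopes of the chain. Since $k\ge m+1$, some chain has $u'\ge2$. It therefore contains consecutive slopes $z_0,\dots,z_h$, $h\ge1$, with $z_0$ and $z_h$ full, separated by breakpoints $c_{j_1},\dots,c_{j_h}$. Then
$$\Big(\frac{\zeta_{z_0}}{\zeta_{z_h}}\Big)^q=\prod_{l=1}^h\frac{\lambda_{z_{l-1}}(c_{j_l})}{\lambda_{z_l}(c_{j_l})} .$$
The left side lies in a countable set that does not depend on $c_{j_1}$. The right side is strictly monotone in $c_{j_1}$. For each of the finitely many choices of slopes and index sets, the tuples satisfying such a relation form a $\sigma$-compact set, which is null by Fubini's theorem. Outside these null sets, all $\zeta_z$ are infinite.
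\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Lemma~\ref{lem:abel}, applied to $P^\Gamma$, gives (iii)$\Rightarrow$(ii) in the plane, and (ii)$\Rightarrow$(i) is trivial. Take $(c_j)$ outside the null sets of Propositions~\ref{prop:mellin} and~\ref{prop:fast}, both for the curve and for its image under $(x,y)\mapsto(-x,-y)$. Assume that $\ell_{c_j*}\mu=0$ for all $j$.

\textbf{Step 1. {\rm(i)$\Rightarrow$(ii)} in the plane.} By Lemma~\ref{lem:trace}, $F/dx$ is a solution. Proposition~\ref{prop:mellin} gives $Q^+$ with $\deg Q^+\le n-2$ such that $f=(F-\omega_{Q^+})/dx$ has infinite order.

Suppose $f\ne0$. Among the sheets with $f_a\not\equiv0$, choose one whose ramification index $q$ is largest. In the coordinate $t$ of \eqref{eq:growth}, this sheet lies in one of the two half-discs $\pm\Im t>0$. As a function of $1/t$, the coefficient $(F-\omega_{Q^+})/dt$ is holomorphic and polynomially bounded in a closed half-plane $\mp\Im(1/t)\ge R$. We have $|1/t|=|x|^{1/q}$. So, by Proposition~\ref{prop:fast}, this function decays faster than any exponential along a ray entering the half-plane. By the Phragm\'en--Lindel\"of principle it vanishes identically, which is a contradiction.

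Hence $F=\omega_{Q^+}$ on all sheets. By \eqref{eq:abel} and analytic continuation, the trace of $F$ under $\ell_c$ vanishes in the upper half-plane for every $c\in I$. The same argument in the lower half-plane gives a polynomial $Q^-$. Lemma~\ref{lem:trace} now yields (ii).

\textbf{Step 2. {\rm(i)$\Rightarrow$(iii)} in the plane.} Every component of $\{\pm\Im x>0\}\subset X$ covers the half-plane and so contains a sheet. Hence $F=\omega_{Q^\pm}$ on these two sets.

A non-hyperbolic component of $X$ contains an arc on which $x$ is real, $y$ is not real, and $F$ is holomorphic. So $Q^+=Q^-$ on that component. It follows that
$$Q^--Q^+=2\pi i\,Q\,P/P^\Gamma,\qquad\deg Q\le n_\Gamma-2 .$$
Outside a finite set, $x$ is a local coordinate on $S$. There the Sokhotski--Plemelj formula and \eqref{eq:cauchy} give
$$\mu=\frac{\omega_{Q^-}-\omega_{Q^+}}{2\pi i}=\mu_Q .$$
Thus $\mu_Q$ is finite, and it is $\Gamma$-abelian by Lemma~\ref{lem:abel}. The measure $\mu-\mu_Q$ has finite support, and $\ell_{c*}(\mu-\mu_Q)=0$ for all $c\in I$. Choosing $c$ so that $\ell_c$ is injective on this support gives $\mu=\mu_Q$.

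\textbf{Step 3. Higher dimensions.} For $u\in V$, the projection $\pi_u$ preserves the planes $b+V$. By uniqueness of the disintegration, $\pi_{u*}\mu=0$ if and only if $\pi_{u*}\mu_b=0$ for $\varrho$-almost every $b$.

The restriction of $P$ to $b+V$ has top-degree part $P_n|_V$. So the top-degree part of its square-free part is, up to a constant, one of finitely many divisors of $P_n|_V$, all with the same zeros. Since $k\ge\max(n,m+1,2m-r)$, the null sets in Propositions~\ref{prop:mellin} and~\ref{prop:fast} depend only on this divisor. One null set therefore serves for all slices, and the theorem follows from the planar case. \qed

\section{Hyperbolic Hypersurfaces}\label{sec:hyp}

We first construct abelian measures in every dimension, and then show how to detect them.

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Let $b_1,\dots,b_n$ be distinct real numbers that form a set symmetric about $0$. For $x'\in\R^{d-1}$ put $\scal{x'}=(1+|x'|^2)^{1/2}$. By the symmetry,
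$$P(x',y)=\prod_a\big(y-b_a\scal{x'}\big)$$
is a polynomial of degree $n$. Its zero set consists of $n$ disjoint smooth graphs. On the $a$-th graph put
$$d\mu=\frac{dx'}{\partial_yP}=\frac{\scal{x'}^{1-n}\,dx'}{\prod_{a'\ne a}(b_a-b_{a'})}.$$
This measure is finite because $n\ge d+1$.

Let $u=(-c,1)$, where $c\in\R^{d-1}$ and $|c|\max_a|b_a|<1$. After a rotation in $x'$ we may assume that $c=(|c|,0,\dots,0)$. On each plane where $x_2,\dots,x_{d-1}$ are constant, $P$ is square-free and hyperbolic with slopes $b_a$, and $\mu$ induces the measure $\mu_Q$ with $Q=1$. Lemma~\ref{lem:abel}, whose proof does not use the position of the $x$-axis, and Fubini's theorem give $\pi_{u*}\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:CW}]
Fix $V$ and $\Gamma$, and take $k_*$ directions as in Theorem~\ref{th:main}. Starting from $\Gamma$ and going once around the directions of $V$, we cross the real slopes $z_1,\dots,z_r$ in turn. In the arc that follows $z_h$, add $m_{z_h}$ distinct directions. It remains to show that a non-zero $\Gamma$-abelian measure $\mu_Q$ on a slice cannot have zero projection in all $m$ added directions.

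Apply the notation of Section~\ref{sec:curves} to $P^\Gamma$, whose multiplicities are at most those of $P_n|_V$. By hyperbolicity, $x^{-1}(\R)$ is contained in the smooth curve $X(\R)$, so $x$ is unramified at infinity. Hence $y_a$ and $f_a=Q/\partial_yP^\Gamma$ are Laurent series at $\infty$, and $\eta_a=O(1)$. Since $\mu_Q$ is finite, $f_a=O(x^{-2})$. All moments are meromorphic at $\infty$, so \eqref{eq:T} and \eqref{eq:tail} hold for every non-asymptotic $c$ and all large $w$.

Let $z=z_h$ be the first slope on which $f$ is not identically zero, and let $c$ lie in the arc that follows it. For large real $w$, the density of $\ell_{c*}\mu_Q$ is
$$\sum_{z'}\operatorname{sgn}(\lambda_{z'}(c))\,T_{z'}(w,c).$$
The signs for the slopes after $z$ are opposite to the sign for $z$, and $\sum_{z'}T_{z'}=0$ by \eqref{eq:abel}. So the density equals $\pm2T_z(w,c)$.

Let $s$ be the largest integer such that $M_{z,l}=v_lx^{l-1-s}+O(|x|^{l-2-s})$ for all $l<m_z$, with constants $v_l$. Then some $v_l$ is non-zero. Since $M_{z,l}=O(x^{-2})$, we have $s>l$ whenever $v_l\ne0$. By \eqref{eq:T} and \eqref{eq:tail},
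$$T_z(w,c)=\lambda^sw^{-1-s}\Big(\sum_{l<m_z}\binom slv_l\,\kappa^l+o(1)\Big).$$
The sum is a non-zero polynomial in $\kappa$ of degree less than $m_z$. It cannot vanish for all the directions added in this arc.

For the lower bound we use the standard convolution construction. Let $S=\{x_d\in\{0,1,\dots,n-1\}\}$. Given $n-1$ directions, represent them by vectors $u_j$ with last coordinate $0$ or $1$. Then
$$(\delta_0-\delta_{u_1})*\dots*(\delta_0-\delta_{u_{n-1}})$$
is carried by $S$. Its Fourier transform $\prod_j(1-e^{i\scal{u_j,\xi}})$ vanishes on every $H_{u_j}$, but not identically.
\end{proof}

\section{Analytic Solutions and Compact Hypersurfaces}

The last proof uses the Fischer operator, a standard tool in the analytic Goursat problem. See \cite{Sh}, and \cite{ER} for powers of the Laplacian in the plane.

\begin{proof}[Proof of Theorem~\ref{th:pde}]
For $N\ge0$, consider the endomorphism
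$$g\longmapsto P_n(D)\Big(g\prod_{j=1}^n\scal{u_j,\xi}\Big)$$
of the homogeneous polynomials of degree $N$. Its determinant is a polynomial in $(u_1,\dots,u_n)$, homogeneous in each $u_j$. We claim that it is not the zero polynomial.

Choose coordinates with $P_n(e_1)\ne0$, and take $u_1=\dots=u_n=e_1$. If $g=\xi_1^lg_0(\xi_2,\dots,\xi_d)+O(\xi_1^{l+1})$ with $g_0\ne0$, then the image of $g$ is
$$(-i)^n\frac{(n+l)!}{l!}P_n(e_1)\,\xi_1^lg_0+O(\xi_1^{l+1})\ne0 .$$
This proves the claim. Hence, for almost every tuple, the directions are distinct and all these maps are injective.

Suppose that $f\not\equiv0$ is a solution vanishing on the $n$ hyperplanes. The lowest homogeneous term of its Taylor series at $0$ is annihilated by $P_n(D)$ and is divisible by $\prod_j\scal{u_j,\xi}$. This contradicts injectivity. Finally, if $\mu\in\mm(S)$ has an exponential moment, then $\widehat\mu$ is a real analytic solution.
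\end{proof}

\begin{thebibliography}{HMR}
\bibitem[Ba]{Ba} S. Bagchi, \emph{Heisenberg uniqueness pairs corresponding to a finite number of parallel lines}, Adv. Math. 325 (2018).
\bibitem[CW]{CW} H. Cram\'er and H. Wold, \emph{Some theorems on distribution functions}, J. London Math. Soc. 11 (1936).
\bibitem[ER]{ER} P. Ebenfelt and H. Render, \emph{The Goursat problem for a generalized Helmholtz operator in the plane}, arXiv:math/0703111.
\bibitem[Ga]{Ga} L. G{\aa}rding, \emph{Linear hyperbolic partial differential equations with constant coefficients}, Acta Math. 85 (1951).
\bibitem[GS]{GS} D. K. Giri and R. K. Srivastava, \emph{Heisenberg uniqueness pairs for some algebraic curves in the plane}, arXiv:1506.07425.
\bibitem[Gr]{Gr} P. Griffiths, \emph{Variations on a theorem of Abel}, Invent. Math. 35 (1976).
\bibitem[GJ]{GJ} K. Gr\"ochenig and Ph. Jaming, \emph{The Cram\'er--Wold theorem on quadratic surfaces and Heisenberg uniqueness pairs}, arXiv:1608.06738.
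\bibitem[HMR]{HMR} H. Hedenmalm and A. Montes-Rodr\'iguez, \emph{Heisenberg uniqueness pairs and the Klein--Gordon equation}, Ann. of Math. 173 (2011).
\bibitem[He]{He} A. Heppes, \emph{On the determination of probability distributions of more dimensions by their projections}, Acta Math. Acad. Sci. Hungar. 7 (1956).
\bibitem[HY]{HY} S. Huang and J. Yu, \emph{Heisenberg uniqueness pairs and the wave equation}, arXiv:2311.15601.
\bibitem[JK]{JK} Ph. Jaming and K. Kellay, \emph{A dynamical system approach to Heisenberg uniqueness pairs}, arXiv:1312.6236.
\bibitem[Ko]{Ko} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967).
\bibitem[Le]{Le} N. Lev, \emph{Uniqueness theorems for Fourier transforms}, Bull. Sci. Math. 135 (2011).
\bibitem[Sh]{Sh} H. S. Shapiro, \emph{An algebraic theorem of E. Fischer, and the holomorphic Goursat problem}, Bull. London Math. Soc. 21 (1989).
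\bibitem[Sj]{Sj} P. Sj\"olin, \emph{Heisenberg uniqueness pairs and a theorem of Beurling and Malliavin}, Bull. Sci. Math. 135 (2011).
\bibitem[Va]{Va} R. A. Vandermeulen, \emph{The silhouette operator: identifiability of low-rank measures from one-dimensional projections}, arXiv:2610.09687.
\end{thebibliography}

\end{document}
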